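\documentclass[10pt]{article}
\usepackage{amssymb,latexsym,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\bb}{\mathfrak{b}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{A Short Proof of the Integrability of Geodesic Flows on $n$-Symmetric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Jovanovi\'c's theorem that the geodesic flow of the normal metric on $K^n/\diag(K)$, with $K$ compact and semisimple, is Liouville integrable by analytic integrals polynomial in momenta. Independence of the integrals is checked at one point of one complexified cotangent fibre. There it amounts to the fact that two opposite Borel subalgebras span the Lie algebra.
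\end{abstract}

\section{Introduction}

\paragraph{Normal Geodesic Flows.}
Let $K$ be a compact connected semisimple Lie group with Lie algebra $\kk$, and let $n\ge2$. We consider the Ledger-Obata $n$-symmetric space \cite{LO}
\begin{equation}\label{Q}
Q=G/H,\qquad G=K^n,\qquad H=\diag(K).
\end{equation}
Write $\langle\cdot,\cdot\rangle$ for the negative Killing form, put $|u|^2=\langle u,u\rangle$, and use this form to identify $\kk^*$ with $\kk$. The cotangent space at the origin $o\in Q$ is the annihilator of the diagonal,
$$
T_o^*Q=\mathfrak v=\{(x_1,\dots,x_n)\in\kk^n\mid x_1+\dots+x_n=0\}.
$$
The {\it normal metric} is the $G$-invariant metric whose Hamiltonian $h_0$ equals $\frac12(|x_1|^2+\dots+|x_n|^2)$ on $\mathfrak v$. A geodesic flow on $T^*Q$ is {\it Liouville integrable} if it has $\dim Q$ Poisson commuting integrals whose differentials are independent almost everywhere.

\paragraph{Integrable Pairs.}
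Bolsinov and Jovanovi\'c showed that, for any homogeneous space of a compact group, the Noether integrals and the $G$-invariant functions together form a complete noncommutative set. Polynomial Liouville integrability of the normal metric thus follows once a complete commutative subset of the algebra $\R[\mathfrak v]^H$ is found. In that case $(G,H)$ is called an integrable pair \cite{BJ1,BJ2}.

Jovanovi\'c \cite{Jo} treated the spaces \eqref{Q} in this way. He constructed a commutative family on $\kk^n$ and found its rank with the help of the Mishchenko-Fomenko completeness theorem \cite{MF}. He then restricted the family to $\mathfrak v$, where the rank drops and must be estimated again, and compared the result with the differential dimension and index of $\R[\mathfrak v]^H$. The construction is recalled in \cite{JSV}, and we know of no other proof. Families of this kind also occur as Hamiltonians of bending flows \cite{KM,FM}.

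\paragraph{Results and Outline of the Paper.}
In Section 2 we give a direct proof of the main result of \cite{Jo}.

\begin{theorem}\label{main}
For every compact connected semisimple $K$ and every $n\ge2$, the normal metric on $K^n/\diag(K)$ has a Liouville integrable geodesic flow. The integrals can be chosen real analytic and polynomial in momenta.
\end{theorem}

We regard $Q$ as the group $K^{n-1}$ with a left-invariant metric, as is done for other purposes in \cite{NN}. The integrals are essentially those of \cite{Jo}. The new observation is that the invariant integrals and the Noether integrals, taken together, are independent already on the single fibre $T_o^*Q$, and that this can be seen at an explicit point.

As a result, the proof needs no noncommutative integrability, no reduced Poisson bracket and no calculation of differential dimensions or indices. It does not assume the Mishchenko-Fomenko theorem either. Besides the canonical bracket on the cotangent bundle of a group and the representations of $\mathfrak{sl}_2$, it uses two classical facts, stated as (A) and (B) below. Section 3 shows that the same argument covers the other metrics on $Q$ considered in \cite{Jo}, including the Einstein ones.

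\section{Liouville Integrability}

\paragraph{The Space $Q$ as a Group.}
Put $m=n-1$. The subgroup $K^m\times\{1\}\subset G$ acts simply transitively on $Q$. This identifies $Q$ with $K^m$, the origin with the identity, and the normal metric with a left-invariant metric. Let $(g_1,\dots,g_m,x_1,\dots,x_m)\in K^m\times\kk^m$ be the left trivialization of $T^*K^m$, and set
$$
y_j=\Ad_{g_j}x_j,\qquad z_j=x_1+\dots+x_j,\qquad j=1,\dots,m.
$$
A covector $(x_1,\dots,x_n)\in\mathfrak v$ restricts to $(x_1,\dots,x_m)$ on the Lie algebra of $K^m\times\{1\}$, and its last component is $x_n=-z_m$. Since $|x_j|=|y_j|$, left invariance gives
\begin{equation}\label{h0}
h_0=\tfrac12\left(|y_1|^2+\dots+|y_m|^2+|z_m|^2\right).
\end{equation}

As on any Lie group, the canonical bracket of two functions of $x$ is
\begin{equation}\label{LP}
\{\varphi,\psi\}=-\sum_{l=1}^m\langle x_l,[\nabla_{x_l}\varphi,\nabla_{x_l}\psi]\rangle.
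\end{equation}
For two functions of $y$ the same formula holds in the variables $y_l$ with the opposite sign, and functions of $x$ commute with functions of $y$.

\paragraph{Gradients of Invariants.}
Let $\mathcal I=\R[\kk]^K$ be the algebra of invariant polynomials. Each $f\in\mathcal I$ satisfies $[\nabla f(u),u]=0$. By invariance of the Killing form,
\begin{equation}\label{orth}
\langle w,[\nabla f(u),\nabla\tilde f(v)]\rangle=0
\qquad\text{for } f,\tilde f\in\mathcal I,\quad w\in\Span\{u,v\}.
\end{equation}

Extend the invariants polynomially, and the form $\langle\cdot,\cdot\rangle$ bilinearly, to $\kk^\C$. We use the following facts.

\begin{itemize}
\item[(A)] $\kk^\C$ contains a {\it principal $\mathfrak{sl}_2$-triple}: elements $e_0,e_\pm$ with $[e_0,e_\pm]=\pm2e_\pm$ and $[e_+,e_-]=e_0$, such that all eigenvalues of $\ad e_0$ are even and $\mathfrak t=\ker\ad e_0$ is a Cartan subalgebra \cite{Ko1}.
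\item[(B)] At a regular element of $\kk^\C$, the gradients of the invariants span its centralizer \cite[Theorem 9]{Ko2}. In particular, the vectors $\nabla f(e_0)$, $f\in\mathcal I$, span $\mathfrak t$ over $\C$.\footnote{Only this special case is needed, and it follows at once from Chevalley's restriction theorem. The Weyl group acts freely on the orbit of $e_0$. Take a polynomial on $\mathfrak t$ with any prescribed gradient at $e_0$ and zero gradient at the other points of the orbit, sum it over the Weyl group, and extend the sum to an invariant of $\kk^\C$.}
\end{itemize}

Let $\bb_+$ and $\bb_-$ be the sums of the eigenspaces of $\ad e_0$ with nonnegative and nonpositive eigenvalues, respectively. They are opposite Borel subalgebras, and $\bb_++\bb_-=\kk^\C$. For $u,v\in\kk^\C$ put
$$
V(u,v)=\Span_\C\{\nabla f(u+tv)\mid f\in\mathcal I,\ t\in\R\}.
$$
Then $V(\theta u,\theta v)=\theta V(u,v)$ for every inner automorphism $\theta$ of $\kk^\C$. Moreover, $V(u,v)$ depends only on the subspace $\C u+\C v$. Indeed, if $\xi\perp V(u,v)$ and $f\in\mathcal I$ is homogeneous, then $\langle\nabla f(su+tv),\xi\rangle$ is a homogeneous polynomial in $(s,t)$ that vanishes for $s=1$, $t\in\R$, and hence on all of $\C^2$.

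The next lemma is a classical device of the argument shift method. To our knowledge it goes back to \cite{MF}; see \cite{PY} for a related use of principal triples.

\begin{lemma}\label{borel}
$V(e_0,e_\pm)=\bb_\pm$.
\end{lemma}

\noindent{\it Proof.}
We have $e_0\mp2te_\pm=\exp(t\ad e_\pm)e_0$, so by (B) the gradients at this point span $\exp(t\ad e_\pm)\mathfrak t$. Expanding in powers of $t$, we get
$$
V(e_0,e_\pm)=\sum_{k\ge0}(\ad e_\pm)^k\,\mathfrak t.
$$
In an $\mathfrak{sl}_2$-module, $e_\pm^k$ maps the space of weight $0$ onto the space of weight $\pm2k$. All weights of $\kk^\C$ are even, so the sum is $\bb_\pm$. $\Box$

\paragraph{The Integrals.}
Fix $a=(a_1,\dots,a_n)\in\kk^n$ and continue the sequence $z_1,\dots,z_m$ by the {\it constant} $z_{m+1}=a_n$. Let $\mathcal F_a$ be the set of functions
\begin{equation}\label{F}
f(z_j+tz_{j+1}),\qquad f(y_j+ta_j),\qquad f\in\mathcal I,\quad t\in\R,\quad j=1,\dots,m.
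\end{equation}
They are analytic on $T^*Q$ and polynomial in momenta.

\begin{theorem}\label{fibre}
{\rm(i)} For every $a\in\kk^n$, the set $\mathcal F_a$ is commutative.

{\rm(ii)} For all $a$ outside a proper algebraic subset of $\kk^n$, the set $\mathcal F_a$ contains $\dim Q$ functions whose restrictions to $T_o^*Q$ have independent differentials at some point.
\end{theorem}

Part (i) is known from \cite{MF,Jo}, and we include its proof. The triangular form of the first family in \eqref{F}, which we use in Step 2, is also exploited in \cite{Jo}.

\medskip

\noindent{\it Proof.} Step 1. {\it Commutativity.}
The first family in \eqref{F} depends on $x$ and the second on $y$, so the two families commute with each other.

Take $f(u)$ and $\tilde f(v)$ with $u=z_j+tz_{j+1}$, $v=z_k+sz_{k+1}$ and $j\le k$. By continuity we may assume $s\ne t$. If $\alpha_l$ and $\beta_l$ are the coefficients of $x_l$ in $u$ and $v$, then \eqref{LP} reads
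$$
\{f(u),\tilde f(v)\}=-\langle w,[\nabla f(u),\nabla\tilde f(v)]\rangle,
\qquad w=\sum_{l=1}^m\alpha_l\beta_lx_l.
$$
If $j<k$, then $u$ is a linear combination of $x_1,\dots,x_k$ and $\beta_1=\dots=\beta_k$, so $w=\beta_1u$. If $j=k$, then $w=(1+s+t)z_j+st\,z_{j+1}$ for $j<m$, and $w=z_m$ for $j=m$. In both of these cases $w\in\Span\{z_j,z_{j+1}\}=\Span\{u,v\}$. So the bracket always vanishes by \eqref{orth}.

In the second family, functions with different $j$ depend on different factors $T^*K$. For $u=y_j+ta_j$ and $v=y_j+sa_j$ with $s\ne t$, apply \eqref{orth} with $w=y_j$. This proves (i).

\medskip

Step 2. {\it Independence at a complex point.}
On $T_o^*Q$ we have $y_j=x_j$, so the functions \eqref{F} become polynomials in $x$ and $a$. We may therefore give $x$ and $a$ complex values. Put $\theta=\exp(\ad e_+)$ and choose
$$
x_j=\theta^je_0=e_0-2je_+,\qquad a_j=\theta^je_-\qquad(j=1,\dots,m),\qquad a_n=e_+.
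$$
Then $z_j=j\,(e_0-(j+1)e_+)$ for $j\le m$, and $z_{m+1}=e_+$. Any two of these vectors span $\C e_0+\C e_+$. By Lemma \ref{borel},
\begin{equation}\label{spans}
V(z_j,z_{j+1})=\bb_+,\qquad V(x_j,a_j)=\theta^j\bb_-,\qquad j=1,\dots,m.
\end{equation}

Suppose that $(\xi_1,\dots,\xi_m)\in(\kk^\C)^m$ is annihilated by the $x$-differentials of all the functions \eqref{F} at this point. With $\zeta_j=\xi_1+\dots+\xi_j$ for $j\le m$ and $\zeta_{m+1}=0$, this means that
$$
\langle\nabla f(z_j+tz_{j+1}),\zeta_j+t\zeta_{j+1}\rangle=0,
\qquad
\langle\nabla f(x_j+ta_j),\xi_j\rangle=0
$$
for all $f$, $t$ and $j$. By \eqref{spans} and the first equation, $\zeta_{j+1}\perp\bb_+$ implies $\zeta_j\perp\bb_+$. Starting from $\zeta_{m+1}=0$, we find that all $\zeta_j$, and hence all $\xi_j$, are orthogonal to $\bb_+$. By the second equation, $\xi_j$ is also orthogonal to $\theta^j\bb_-$. Since $\theta$ preserves $\bb_+$,
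$$
\bb_++\theta^j\bb_-=\theta^j(\bb_++\bb_-)=\kk^\C.
$$
Therefore $\xi_1=\dots=\xi_m=0$.

\medskip

Step 3. {\it Real points.}
By Step 2, we can select $m\dim K=\dim Q$ of the functions \eqref{F} whose Jacobian determinant $J(x,a)$ with respect to $x$, taken on $T_o^*Q$, is nonzero at a complex point. Thus $J$ is a nonzero real polynomial on $\kk^m\times\kk^n$. The $a\in\kk^n$ for which $J(\cdot,a)\equiv0$ form a proper algebraic subset, and (ii) follows. $\Box$

\medskip

\noindent{\it Proof of Theorem \ref{main}.}
By \eqref{h0}, $h_0$ is a sum of functions \eqref{F} with $f=\frac12|\cdot|^2$ and $t=0$. So $\mathcal F_a$ consists of commuting integrals, by Theorem \ref{fibre}(i). For generic $a$, Theorem \ref{fibre}(ii) provides $\dim Q$ of them that are independent at one point of $T^*Q$. They are analytic and $T^*Q$ is connected, so they are independent on an open dense set of full measure. $\Box$

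\paragraph{An Explicit Complete Set.}
The selection in Step 3 can be made explicit. The algebra $\mathcal I$ has $r=\rank K$ homogeneous generators $f^1,\dots,f^r$, whose degrees satisfy $\sum_\alpha d_\alpha=\frac12(\dim K+r)$ (see \cite{Ko2}). Write $f^\alpha(u+tv)=\sum_k f^\alpha_k(u,v)\,t^k$.

\begin{corollary}
For $a$ as in Theorem \ref{fibre}{\rm(ii)}, the functions
\begin{equation}\label{list}
f^\alpha_k(z_j,z_{j+1})\quad(0\le k<d_\alpha),\qquad
f^\alpha_k(y_j,a_j)\quad(0<k<d_\alpha),
\end{equation}
with $1\le\alpha\le r$ and $1\le j\le m$, are $\dim Q$ independent commuting integrals.
\end{corollary}

\noindent{\it Proof.}
These functions lie in the linear span of $\mathcal F_a$, and there are $m(2\sum_\alpha d_\alpha-r)=\dim Q$ of them. By Theorem \ref{fibre}, it suffices to show that every member of $\mathcal F_a$ is a polynomial in them. The coefficients omitted from \eqref{list} are $f^\alpha(a_j)$, $f^\alpha(z_{j+1})$ and $f^\alpha(y_j)=f^\alpha(x_j)$. The first is constant. The second is constant or appears in the list with index $j+1$. The third equals $f^\alpha(z_1)$ for $j=1$, and for $j>1$ it equals $(-1)^{d_\alpha}f^\alpha(z_{j-1}-z_j)$, a linear combination of listed functions. $\Box$

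\medskip

An element $(c_1,\dots,c_n)\in G$ acts on $T^*K^m$ by $g_j\mapsto c_jg_jc_n^{-1}$, $x_j\mapsto\Ad_{c_n}x_j$. Hence the members $f^\alpha_k(z_j,z_{j+1})$, $j<m$, and $f^\alpha(z_m)$ of \eqref{list} are $G$-invariant. Their number is $\frac12((n-2)\dim K+nr)$. So the count of independent commuting elements of $\R[\mathfrak v]^H$, on which the proof in \cite{Jo} rests, is obtained here as a consequence.

\section{Einstein Metrics}

The proof of Theorem \ref{main} used only one property of $h_0$: it lies in the linear span of $\mathcal F_a$. Hence it also gives the following statement.

\begin{corollary}\label{metrics}
Every positive definite Hamiltonian
\begin{equation}\label{h}
h=\frac12\sum_{j=1}^m\left(\lambda_j|x_j|^2+\mu_j|z_j|^2\right),\qquad\lambda_j,\mu_j\in\R,
\end{equation}
defines a $G$-invariant metric on $Q$ whose geodesic flow is Liouville integrable, with the integrals \eqref{list}.
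\end{corollary}

The metrics $ds^2_{s,t}$ of \cite{Jo} have the Hamiltonians $\frac12\sum_{j=1}^m|s_jz_j+t_jx_{j+1}|^2$, where $x_n=-z_m$. These are of the form \eqref{h}, because $2\langle z_j,x_{j+1}\rangle=|z_{j+1}|^2-|z_j|^2-|x_{j+1}|^2$ for $j<m$.

Now let $K$ be simple and $n\ge3$. The normal metric is then Einstein \cite{WZ}. Nikonorov \cite{Nik} gave a second invariant Einstein metric, which we describe in the parametrization of \cite{Jo}. Multiply the normal metric by $1/q$ on the subspace $\{(\xi,\dots,\xi,-m\xi)\mid\xi\in\kk\}$ of $\mathfrak v$, and by $1/p$ on its orthogonal complement. The projection of $x\in\mathfrak v$ to this subspace has squared length $\frac nm|z_m|^2$, so the Hamiltonian is
$$
h_{p,q}=\frac p2\sum_{j=1}^m|x_j|^2+\frac{nq-p}{2m}\,|z_m|^2.
$$
Corollary \ref{metrics} applies for all $p,q>0$. In particular, it applies to Nikonorov's metric, for which $p^{n-1}=n$ and $p^{n-2}q=1$. For these values $nq=p$, so this metric is a bi-invariant metric on $K^{n-1}$.

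\end{document}
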